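\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathcal V}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cone}{\operatorname{cone}}
\renewcommand{\qedsymbol}{$\diamond$}

\begin{document}

\title{Moebius rigidity for noncompact and singular deformations of negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete, simply connected manifold of dimension $n\ge3$ with sectional curvatures at most $-1$, let $Y$ be any proper, geodesically complete CAT(-1) space, and let $f:\partial X\to\partial Y$ be a Moebius homeomorphism. Suppose that $f$ is induced by a local isometry outside a closed set $S\subset X$. We show that $f$ extends to an isometry $X\to Y$ if $S$ is compact, and more generally if $S$ lies near the cone over a subset of $\partial X$ of dimension less than $s_n$, where $s_n/n\to1$. If $X$ is pinched, only the dimension of the limit set of $S$ is restricted.
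\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The boundary of a CAT(-1) space carries a cross-ratio, and a homeomorphism between boundaries which preserves it is called \emph{Moebius}. The Moebius rigidity problem asks whether such a map comes from an isometry. A positive answer for universal covers of closed manifolds would prove the marked length spectrum conjecture of Burns and Katok, which for surfaces is a theorem of Otal \cite{Ot} and Croke \cite{Cr}. Bourdon \cite{Bou} gave a positive answer when the domain is a suitably normalized rank one symmetric space. For proper, geodesically complete CAT(-1) spaces, Biswas \cite{Bis15} constructed a $(1,\log2)$-quasi-isometric extension.

Biswas also considered deformations $g_1$ of a pinched metric $g_0$ which are supported in a compact set. He treated small deformations in \cite{Bis16}, and all those with $K_{g_1}\le-1$ in \cite{Bis18}. In dimension $n\ge3$ the latter result can also be derived from the boundary rigidity theorem of Stefanov, Uhlmann and Vasy \cite{SUV}, whose local version has recently been extended to surfaces \cite{Ste}. This approach needs two smooth metrics and a foliation by strictly convex hypersurfaces, and it stops at the convex hull of the limit set of the deformation. The results in dimension $n\ge3$ which allow general hyperbolic trapped sets, such as \cite{Gui,Lef,CGL}, concern families of metrics or nearby metrics. For asymptotically hyperbolic metrics in one conformal class, see \cite{HM}.

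In this article the deformation may be large, its support may be noncompact, and the deformed space need not be assumed to be a manifold. Fix $o\in X$. For $\Lambda\subset\partial X$, let $\cone(\Lambda)$ be the union of $o$ and the rays $[o,\xi)$, $\xi\in\Lambda$. Let $\dim\Lambda$ be the upper box dimension for the visual metric at $o$, with $\dim\emptyset=-\infty$. A \emph{local isometry} is a map which preserves distances near each point.

\begin{theorem}\label{main}
There are constants $s_n\ge0$, $n\ge3$, with
$$s_n>0\ \text{ for } n\ge4,\qquad s_n\ge\frac{n-5}3,\qquad \lim_{n\to\infty}\frac{s_n}n=1,$$
for which the following holds. Let $X$ be a complete, simply connected, smooth $n$-manifold with $K\le-1$, let $Y$ be a proper, geodesically complete CAT(-1) space, and let $f:\partial X\to\partial Y$ be a Moebius homeomorphism. Let $S\subset X$ be closed, with limit set $\Lambda\subset\partial X$, and let $F_0:X-S\to Y$ be a local isometry which extends continuously to $f$ on $\partial X-\Lambda$. Suppose that $\dim\Lambda<s_n$, and that either
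\begin{itemize}
\item[(a)] $S$ lies within bounded distance of $\cone(\Lambda)$, or
\item[(b)] the sectional curvatures of $X$ are bounded below.
\end{itemize}
Then $f$ extends to an isometry $X\to Y$.
\end{theorem}

Compact sets $S$ are allowed for every $n\ge3$, with no pinching of $X$ and no regularity of $Y$. Taking $F_0=id$ gives:

\begin{cor}
Let $g_0,g_1$ be complete, bi-Lipschitz equivalent metrics on a simply connected $n$-manifold, $n\ge3$, with $-b^2\le K_{g_0}\le-1$ and $K_{g_1}\le-1$. Suppose that the limit set of the support of $g_1-g_0$ has dimension less than $s_n$. If the boundary map $\hat{id}_{g_0,g_1}$ is Moebius, then it extends to an isometry.
\end{cor}

For $n\ge4$ the support may thus be a union of finitely many horoballs, or a neighbourhood of the convex hull of a Cantor set of small dimension. In high dimensions it may accumulate on a set of dimension $0.99\,n$. We do not treat surfaces, we do not claim that $s_n$ is optimal, and we do not solve the problem for arbitrary $\Lambda$.

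\begin{rmk}\rm
The proof in \cite{Bis18} rests on the assertion that, for two pinched manifolds, the distance from $f_*\rho_x$ to the set of visual metrics of $Y$ does not depend on $x$. This is deduced from a statement on balanced measures quoted from the preprint \cite{Bis17}. Granting it, Lemma \ref{start} would give rigidity for two pinched manifolds whenever $\Lambda\ne\partial X$, though nothing for singular or unpinched spaces. We have not been able to verify the assertion, and we use nothing from these two papers. One reason for caution is that its linearized form has no local proof. On the unit tangent bundle of the Euclidean plane, $(x_1v_2-x_2v_1)v_1^2$ is invariant under the geodesic flow, and on the fibre over $x$ its uniform distance from the linear functions is $|x|/4$.
\end{rmk}

We enlarge the domain of $F_0$ layer by layer, as in \cite{UV,SUV}, from which the exponential weights and the use of nearly tangent geodesics also come. Here the layers are not convex. They are level sets of a Poincar\'e series, and at each point only some of the tangent geodesics avoid the unknown region. Section 2 contains preliminaries. In section 3 we prove a Carleman estimate which uses only such geodesics, and in section 4 we deduce a local rigidity theorem for singular targets. Section 5 constructs the layers, and section 6 proves the main theorem.

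\section{Preliminaries}

We keep the notation of Theorem \ref{main} and identify $\partial X$ with $\partial Y$ by $f$. We will have $s_n\le n-2$, so $\Lambda\ne\partial X$. Closures are taken in $X\cup\partial X$. Recall that a local isometry from a convex subset of $X$ to $Y$ is an isometric embedding.

The visual metric $\rho_x(\xi,\eta)=e^{-(\xi|\eta)_x}$ is at most $1$, with equality exactly when $x$ lies on the geodesic $(\xi,\eta)$. Since $f$ is Moebius, by \cite{Bis15} the Busemann functions $b_\xi$ of $X$ and $\beta_\xi$ of $Y$ can be normalized, continuously in $\xi$, so that
$$\rho_x(\xi,\eta)^2=e^{-b_\xi(x)-b_\eta(x)}\rho_o(\xi,\eta)^2,\qquad \rho_y(\xi,\eta)^2=e^{-\beta_\xi(y)-\beta_\eta(y)}\rho_o(\xi,\eta)^2$$
for $x\in X$, $y\in Y$. Hence
\begin{equation}\label{bus}
b_\xi(x)+b_\eta(x)\ge2\log\rho_o(\xi,\eta),\qquad \beta_\xi(y)+\beta_\eta(y)\ge2\log\rho_o(\xi,\eta),
\end{equation}
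with equality exactly on the geodesic $(\xi,\eta)$ of the space concerned.

For $v\in T^1_xX$, let $\gamma_v$ be its geodesic, with endpoints $\xi,\eta$. Let $\Psi(v)$ be the point $y\in(\xi,\eta)\subset Y$ with $\beta_\xi(y)=b_\xi(x)$, or equivalently $\beta_\eta(y)=b_\eta(x)$. This is the footpoint of the geodesic conjugacy of \cite{Bis15}. The map $\Psi$ is continuous and even, and $t\mapsto\Psi(\dot\gamma_v(t))$ is a unit speed geodesic.

Let $G$ be the set of $x\in X$ for which some point $F(x)\in Y$ satisfies $\beta_\xi(F(x))=b_\xi(x)$ for all $\xi$. In both spaces, distance is the maximum over $\xi$ of the increment of the Busemann functions, so $F:G\to Y$ preserves distances. Moreover $\Psi=F(x)$ on $T^1_xX$ for $x\in G$. Put
$$\Omega=\operatorname{int}G,\qquad\Sigma=X-\Omega.$$

\begin{lemma}\label{start}
We have $\overline\Sigma\cap\partial X\subset\Lambda$. In case (a), $\Sigma$ lies within bounded distance of $\cone(\Lambda)$.
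\end{lemma}

\begin{proof}
Put $u(x,\xi)=\beta_\xi(F_0(x))-b_\xi(x)$. Suppose that the closed ray $[x,\xi]$ misses $\overline S$. Then $F_0$ maps it to a ray ending at $\xi$, so $u(\cdot,\xi)$ is constant along it. Asymptotic rays approach each other, so this constant $u(\xi)$ depends only on $\xi$. If $\xi'$ is close to $\xi$, the geodesic $(\xi,\xi')$ misses $\overline S$, and \eqref{bus} gives $u(\xi)+u(\xi')=0$. Applying this to three nearby points gives $u(\xi)=0$.

Now let $x\notin S$, and suppose that every geodesic through $x$ has a closed half missing $\overline S$. If $\xi,\eta$ are the ends of such a geodesic, then $u(x,\xi)+u(x,\eta)\ge0$ by \eqref{bus}, and one term vanishes. Thus $u(x,\cdot)\ge0$. Every $\xi$ is also an end of a geodesic $(\xi,\eta)$ through $F_0(x)$, and then $u(x,\xi)+u(x,\eta)\le0$. So $u(x,\cdot)=0$, and $x\in G$.

Every point of $X-G$ therefore lies on a geodesic joining points of $\overline S$. Since triangles are $1$-thin, $\Sigma$ lies within distance $1$ of the union of the geodesics from $o$ to $\overline S$. Both assertions follow.
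\end{proof}

For $z\in\Omega$ put $d_z=d(z,\cdot)$, $\tilde d_z=d(F(z),\cdot)$ and $v_z=\nabla d_z$. Define $E_z:X\to Y$ by $E_z(x)=\Psi(v_z(x))$ and $E_z(z)=F(z)$. Then $\tilde d_z\circ E_z=d_z$, and $E_z=F$ on $G$.

\begin{lemma}\label{cont}
The map $E_z$ is a homeomorphism. Let $F'$ be a local isometry from an open set $U\subset X$ to $Y$, and let $\gamma:I\to U$ be a unit speed geodesic. If $F'\circ\gamma$ agrees with a geodesic $I\to Y$ on a nontrivial subinterval, then it does so on $I$. In particular, if $U$ is connected then $F'$ is determined by its restriction to any nonempty open set.
\end{lemma}

\begin{proof}
Each point of $Y$ lies on a geodesic line through $F(z)$, and by \eqref{bus} the corresponding line in $X$ passes through $z$. So $E_z$ is onto. It maps rays from $z$ to rays, and is injective near $z$, so it is injective by uniqueness of geodesics. It is also continuous and proper.

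By invariance of domain, $F'$ is now an open map. Its image is locally Riemannian, so geodesics do not branch there.
\end{proof}

\section{A Carleman estimate}

Let $g$ be a smooth metric near $0\in\R^n$. Write $x=(x',x_n)$, and let $B_r$ be the coordinate ball about $0$. Let $H$ be the geodesic vector field on the full tangent bundle, with flow $\phi_t$. Fix $c>0$ and an open cone $O\subset\R^{n-1}-\{0\}$ which meets every linear hyperplane. By compactness, we can fix $\alpha\in C_c^\infty(O\times\R)$, $\alpha\ge0$, such that $\{\alpha>0\}$ meets every linear hyperplane of $\R^n$.

Call an open cone $\VV\subset TB_r-0$ \emph{admissible} if it is invariant under the geodesic flow within $B_r$, if $\Hess x_n(v,v)\ge c|v|^2$ on $\VV$, and if
$$\VV\supset\{(x,v):x\in B_r,\ v'\in O,\ |v_n|<r|v'|\}.$$

For $h>0$, introduce coordinates $\hat x=(x'/\sqrt h,\,x_n/h)$, and the corresponding fibre coordinates $\hat v$. A \emph{cell} $B$ is a unit ball in the coordinates $\hat x$, and $x_B$ is its center. For a function $u$ on $\VV$, let $\|u\|_B$ be its norm in $L^2(d\hat x\,d\hat v)$ on the part of $\VV$ over $B$ where $1<|\hat v|<2$. Put
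$$\|u\|_h=\sup_B e^{(x_B)_n/h}\|u\|_B.$$

\begin{prop}\label{carl}
There are $C,h_0>0$, depending only on $g,c,O,\alpha$, with the following property. Let $r\le h_0$ and $h\le h_0r^2$, and let $\VV$ be admissible. Let $u,Q$ be functions on $\VV$ of finite norm, supported over $B_{r/2}$ and positively homogeneous in $v$ of degrees $1$ and $2$. Suppose that $Hu=k(v,v)+Q$ for some symmetric $2$-tensor $k$ with $L^2$ coefficients, and that
\begin{equation}\label{gauge}
\int\alpha(\hat v)\,u\,\hat v\,d\hat v=0\quad\text{for almost every }x.
\end{equation}
Then $\|u\|_h\le C\|Q\|_h$.
\end{prop}

\begin{proof}
Otherwise there are counterexamples with $r_j\to0$, $h_j/r_j^2\to0$ and $\|Q_j\|_{h_j}/\|u_j\|_{h_j}\to0$. We work in the rescaled coordinates, dropping the hats, and move the origin to a cell where the supremum is almost attained. After normalizing,
\begin{equation}\label{norm}
\|u_j\|_{B_1}\ge\tfrac12,\qquad\|u_j\|_B\le e^{-(x_B)_n},\qquad\|Q_j\|_B\le o(1)\,e^{-(x_B)_n}.
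\end{equation}
The cones $\VV_j$ eventually contain each compact subset of $\R^n\times(O\times\R)$.

Rescaling multiplies each Christoffel symbol by a positive power of $h_j$, except for $\Gamma^n_{ab}$ with $a,b<n$. So the vector fields $H_j$ converge, smoothly on compacts, to
$$H_\infty=v\cdot\partial_x+q(v')\partial_{v_n},$$
where $q$ is the restriction of $\Hess_0x_n$ to $\R^{n-1}$. Note that $q>0$ on $O$. The limit flow preserves Lebesgue measure, and its geodesics are $(x'+tv',\,x_n+tv_n+q(v')t^2/2)$.

\smallskip
\emph{Step 1: $k_j\to0$ in $H^{-2}_{loc}$.}
Integrate the equation against test functions of $v\in O\times\R$ dual to the quadratic monomials. This shows that $k_j$ is bounded in $H^{-1}_{loc}$. By Rellich's theorem it suffices to show that every weak limit $(u,k)$ vanishes.

On $\R^n\times(O\times\R)$ we have $H_\infty u=k(v,v)$. After mollifying in $x$, we may assume that $k$ and all its derivatives are $O(e^{-x_n})$. Integrating from $x_n=+\infty$, solve
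$$\partial_nV_n=k_{nn},\qquad\partial_nV_a+\partial_aV_n=2k_{an}\quad(a<n).$$
Then $u_1=u-V\cdot v$ satisfies $H_\infty u_1=k_1(v',v')$, and $V$ and $k_1$ are $O(e^{-x_n})$. By \eqref{norm} and homogeneity, $u_1\circ\phi_t\to0$ in $L^2_{loc}$ as $t\to\pm\infty$. So $k_1(v',v')$ integrates to zero along every limit geodesic with $v'\in O$.

Take $v_n=0$. We find that the bounded function $e^{x_n}k_1(v',v')$ is annihilated by convolution with a finite measure whose Fourier transform is
$$\int_\R\exp\big(itv'\cdot\zeta'-(1-i\zeta_n)q(v')t^2/2\big)\,dt.$$
This Gaussian integral is smooth in $\zeta$ and never vanishes. Thus $k_1=0$, so $u_1$ is invariant and hence zero. Finally \eqref{gauge} gives $V=0$, so $u=0$ and $k=0$.

\smallskip
\emph{Step 2: estimates for ray transforms.}
For $a\in C_c^\infty(\R^n\times(\R^n-0)\times\R)$ put
$$J_a^\pm w(x,v)=\int_0^{\pm\infty}a(x,v,t)\,w(\gamma_{x,v}(t))\,dt,$$
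using the geodesics of $H_j$. The exponential maps of $H_\infty$ are diffeomorphisms. So for $j$ large, in polar coordinates $y=x+\tau\omega$, the kernel of $w\mapsto\int J_a^\pm w\,dv$ is $\tau^{1-n}$ times a smooth function of $(x,\tau,\omega)$, $\tau\ge0$, with bounds uniform in $j$. This operator is therefore a classical pseudodifferential operator of order $-1$ (see \cite[Ch.~7]{Tay}, and \cite{SU} for this use of it). Its symbol bounds are uniform in $j$, and its principal symbol is
$$i\int a(x,v,0)\,(v\cdot\zeta\pm i0)^{-1}\,dv.$$

A change of variables by the flow writes $(J_a^\pm)^*J_a^\pm$ as a sum of two such operators, one for each sign of the difference of the two times. Hence
\begin{equation}\label{half}
J_a^\pm:H^{-1/2}\to L^2\quad\text{is bounded, uniformly in large }j.
\end{equation}
Any function $R(x,v)$ satisfies $R=-\int_0^\infty(\chi(t)HR+\chi'(t)R)\circ\phi_t\,dt$, where $\chi$ has small support and $\chi(0)=1$. Dualizing \eqref{half} thus gives a form of the averaging lemma of \cite{GLPS}. For $b\in C_c^\infty(\R^n\times(\R^n-0))$ and any neighbourhood $N$ of its support,
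\begin{equation}\label{avg}
\Big\|\int bR\,dv\Big\|_{H^{1/2}}\le C\big(\|R\|_{L^2(N)}+\|H_jR\|_{L^2(N)}\big).
\end{equation}

\smallskip
\emph{Step 3: $k_j\to0$ in $H^{-1/2}_{loc}$.}
For $T\ge1$, let $\chi_T$ equal $1$ for $|t|\le T$ and $0$ for $|t|\ge T+1$, with derivatives bounded uniformly in $T$. Then $u_j=L^\pm k_j+R_j^\pm$, where
$$L^\pm k=-\int_0^{\pm\infty}\chi_T\,k(\dot\gamma,\dot\gamma)\,dt,\qquad R_j^\pm=-\int_0^{\pm\infty}(\chi_TQ_j+\chi_T'u_j)\circ\phi_t\,dt.$$
Also $H_jR_j^\pm=Q_j+\int_0^{\pm\infty}(\chi_T'Q_j+\chi_T''u_j)\circ\phi_t\,dt$. Along limit geodesics starting in a compact $N\subset\R^n\times(O\times\R)$, the coordinate $x_n$ grows quadratically. So \eqref{norm} gives
$$\limsup_j\big(\|R_j^\pm\|_{L^2(N)}+\|H_jR_j^\pm\|_{L^2(N)}\big)\le C_Ne^{-T}.$$

Define
$$P_Tk=\Big(\int\alpha\,v\otimes v\,(L^+k-L^-k)\,dv,\ \int\alpha\,v\,L^+k\,dv\Big).$$
We have $L^+k_j-L^-k_j=R_j^--R_j^+$, and by \eqref{gauge} the second component of $P_Tk_j$ is $-\int\alpha vR_j^+dv$. So by \eqref{avg}, for every cutoff $\chi(x)$,
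$$\limsup_j\|\chi P_Tk_j\|_{H^{1/2}}\le C_\chi e^{-T}.$$

The principal symbol of $P_T$ is injective. Indeed, suppose that it annihilates a complex tensor $k$ at $\zeta\ne0$. Pairing the first component with $\bar k$ gives
$$\int\alpha\,|k(v,v)|^2\,\delta(v\cdot\zeta)\,dv=0.$$
So $k$ vanishes on $\zeta^\perp$, and $k(v,v)=(v\cdot\zeta)(v\cdot V)$ for some $V$. The second component gives $\int\alpha\,v\,(v\cdot V)\,dv=0$, so $V=0$.

Since $P_T-P_1$ is smoothing, a left parametrix for $P_1$ yields
$$\|\chi k_j\|_{H^{-1/2}}\le C_\chi\|\chi_1P_Tk_j\|_{H^{1/2}}+C_{\chi,T}\|\chi_2k_j\|_{H^{-2}},$$
with larger cutoffs $\chi_1,\chi_2$, of which $\chi_1$ is independent of $T$. Let $j\to\infty$, using Step 1, and then let $T\to\infty$.

\smallskip
\emph{Step 4.}
Let $N_j^\pm$ be the part of $\VV_j$ where $|x|<1$, $1<|v|<2$ and $\pm v_n\ge0$. By Step 3 and \eqref{half}, $\|L^\pm k_j\|_{L^2(N_j^\pm)}\to0$.

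Along a geodesic starting in $N_j^\pm$, admissibility gives $\ddot x_n\ge c'|v'|^2$, where $v$ is the initial velocity. Therefore $x_n(\pm t)\ge c''t-1$ for $1\le t\le T+1$. For these times and $j$ large, the flow has Jacobian close to $1$. It maps $N_j^\pm$ into the region $|x|\le CT^2$, $(CT)^{-1}\le|v|\le CT$. By \eqref{norm} and homogeneity,
$$\limsup_j\|u_j\|_{L^2(N_j^\pm)}=\limsup_j\|R_j^\pm\|_{L^2(N_j^\pm)}\le CT^Ce^{-c''T}.$$
For $T$ large this contradicts $\|u_j\|_{B_1}\ge1/2$.
\end{proof}

\section{Some local properties of the geodesic conjugacy}

Let $Z\subset\Omega$ be a relatively open subset of the boundary sphere of a metric ball in $X$. For $x$ inside the ball, $z\mapsto v_z(x)$ is a diffeomorphism from this sphere onto $T^1_xX$. Let $U_Z$ be the open set of points of the ball near which the maps $E_z$, $z\in Z$, coincide and are isometric embeddings.

\begin{theorem}\label{local}
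Let $p$ be a point of the open ball, and let $\varphi$ be a $C^2$ function near $p$ with $\varphi(p)=0$ and $\{\varphi>0\}\subset U_Z$. Suppose that $\Hess_p\varphi(v_z,v_z)\ge c>0$ for all $z\in Z$. Suppose also that every $(n-2)$-dimensional subspace of $\ker d\varphi_p$ contains $v_z(p)$ for some $z\in Z$. Then $p\in U_Z$.
\end{theorem}

We first reduce to the case $d\varphi_p\ne0$. Suppose that $d\varphi_p=0$ and $p\notin U_Z$. In normal coordinates at $p$, choose a nondegenerate quadratic form $q$ which is uniformly positive on the vectors $v_z(p)$, with $q\le\varphi-\kappa|x|^2$ near $0$ for some $\kappa>0$. Let $e$ be a small nonzero multiple of some $v_z(p)$. On the complement of $U_Z$ in a small closed ball, $q(x-e)$ attains its maximum at a point $p'$, and $p'\to p$ as $e\to0$. The maximum is at least $q(e)>0$, so $p'$ is not a critical point. By compactness of the Grassmannian, $q(x-e)-q(p'-e)$ satisfies the hypotheses at $p'$. The noncritical case then gives the contradiction $p'\in U_Z$.

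So assume $|d\varphi_p|=1$. Lowering $\varphi$ and $c$ slightly, we may assume that $\varphi$ is smooth and that
\begin{equation}\label{strict}
\varphi\le-\kappa\,d(p,\cdot)^2\quad\text{on }X-U_Z\text{ near }p,
\end{equation}
for some $\kappa>0$. Choose a compact set $Z_0\subset Z$ such that the vectors $v_z(p)$, $z\in Z_0$, lie in $\ker d\varphi_p$, and the cone over them contains a relatively open cone $O$ meeting every hyperplane of $\ker d\varphi_p$. Let $Z(\delta)$ be the open $\delta$-neighbourhood of $Z_0$ in the sphere.

The next lemma shows that $Y$ is Riemannian near the image of $p$. The use of distance functions as coordinates goes back to Berestovskii and Nikolaev \cite{BN}.

\begin{lemma}\label{reg}
There exist $\delta_0>0$, a bi-Lipschitz homeomorphism $\Phi$ from a neighbourhood of $p$ onto an open subset of $Y$, and a Lipschitz field $a$ of inner products on covectors near $p$, with the following properties. Put $\ell_z=\tilde d_z\circ\Phi$ and $w_z=\ell_z-d_z$ for $z\in Z(\delta_0)$.
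\begin{itemize}
\item[(i)] $\Phi=E_z$ and $w_z=0$ on $U_Z$. The map $\Phi$ is a local isometry for the metric dual to $a$.
\item[(ii)] The functions $\ell_z$ are bounded in $C^{1,1}$, and $a(d\ell_z,d\ell_z)=1$.
\item[(iii)] There are $z_1,\dots,z_{n-1}\in Z_0$ and $z_n\in Z(\delta_0)$ such that the $v_{z_i}(p)$ form a basis and $w_{z_i}=0$.
\item[(iv)] For $\delta$ small and $z\in Z(\delta)$, we have $|\nabla^2w_z|\le C\sqrt\delta$ almost everywhere on $B(p,\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a function $u$ on $X$ or $Y$, write $\Delta u(y_0,y_1)=u(y_0)+u(y_1)-2u(\bar y)$, where $\bar y$ is the midpoint of $y_0,y_1$.

Let $z\in Z(\delta)$. For $x\in B(p,\delta)$, let $x^t$ be the point reached by flowing along $v_z$ for time $t$. Put $\tau=C_1\sqrt\delta$, with $C_1$ large. For $\tau\le|t|\le2\tau$, all the points $x^t$ lie in a ball of radius $O(\delta)$ about $p^t$ contained in $\{\varphi>0\}$. On this ball $E_z$ is an isometric embedding.

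For $x_0,x_1\in B(p,\delta)$, the function $D(t)=d(E_zx_0^t,E_zx_1^t)$ is convex. For $\tau\le|t|\le2\tau$ it equals $d(x_0^t,x_1^t)=(1+O(\tau))d(x_0,x_1)$. As $2D(\tau)-D(2\tau)\le D(0)\le\max D(\pm\tau)$, we get
\begin{equation}\label{bilip}
d(E_zx_0,E_zx_1)=(1+O(\tau))\,d(x_0,x_1).
\end{equation}

Let $\bar x^\pm$ be the midpoint of $x_0^{\pm\tau},x_1^{\pm\tau}$. By convexity of the distance, the midpoint $\bar y$ of $E_zx_0,E_zx_1$ is within $\tau$ of $E_z\bar x^\pm$. So $d_z(\bar x^+)-\tau\le\tilde d_z(\bar y)\le d_z(\bar x^-)+\tau$, that is,
$$\Delta d_z(x_0^{-\tau},x_1^{-\tau})\le\Delta\tilde d_z(E_zx_0,E_zx_1)\le\Delta d_z(x_0^\tau,x_1^\tau).$$
Since $d_z$ is smooth, in any fixed chart this gives
\begin{equation}\label{second}
\Delta\tilde d_z(E_zx_0,E_zx_1)=\tfrac14\Hess_pd_z(x_1-x_0,x_1-x_0)+O(\tau)|x_1-x_0|^2.
\end{equation}

By continuity, $\tilde p=E_z(p)$ is independent of $z\in Z$. Fix a small $\delta_0$. By \eqref{bilip} and Lemma \ref{cont}, $E_z(B(p,\delta_0))$ contains $B(\tilde p,\delta_0/2)$ for $z\in Z(\delta_0)$. By \eqref{second}, the functions $\tilde d_z$ are uniformly $C^{1,1}$ along the unit speed geodesics in this ball. Choose $z_1,\dots,z_{n-1}\in Z_0$ and $z_n\in Z(\delta_0)$ giving a basis, and put $\mathbf d=(d_{z_i})_i$ and $\tilde{\mathbf d}=(\tilde d_{z_i})_i$.

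Let $\sigma$ be a geodesic line with $\sigma(0)=\tilde p$. By \eqref{bilip}, the bi-Lipschitz constant of $E_{z_1}$ tends to $1$ near $p$. So along a sequence $t\to0^+$ we have $E_{z_1}^{-1}\sigma(\pm t)=p\pm te+o(t)$, for a unit vector $e$. Reversing $\sigma$ if necessary, $d\varphi(e)\ge0$. Then $E_{z_1}^{-1}\sigma(t)$ is within $o(t)$ of $\{\varphi>0\}$, where $\tilde{\mathbf d}\circ E_{z_1}=\mathbf d$. Thus $(\tilde{\mathbf d}\circ\sigma)'(0)=d\mathbf d_p(e)\ne0$.

By geodesic completeness and Arzel\`a--Ascoli, $|(\tilde{\mathbf d}\circ\sigma)'|$ is bounded below on all geodesics near $\tilde p$. Hence $\tilde{\mathbf d}$ is bi-Lipschitz near $\tilde p$, and it is open by invariance of domain. Put $\Phi=\tilde{\mathbf d}^{-1}\circ\mathbf d$. This gives (iii) and the first part of (i).

Now use $\mathbf d$ as coordinates on $X$. The midpoint of $\Phi x_0,\Phi x_1$ is the image of $\frac12(x_0+x_1)-\frac12\Delta\tilde{\mathbf d}(\Phi x_0,\Phi x_1)$. So the Euclidean second differences of $\ell_z$ are $O(|x_1-x_0|^2)$, and $\ell_z$ is bounded in $C^{1,1}$. More precisely,
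\begin{equation}\label{eucl}
\ell_z(x_0)+\ell_z(x_1)-2\ell_z\big(\tfrac{x_0+x_1}2\big)=\Delta\tilde d_z-\sum_i\partial_i\ell_z(x_0)\,\Delta\tilde d_{z_i}+O(|x_1-x_0|^3),
\end{equation}
where $\Delta$ is evaluated at $(\Phi x_0,\Phi x_1)$. The same formula holds for $d_z$ in $X$.

Fix $x$. As $t\to0$, the metrics $t^{-1}d(\Phi(x+t\,\cdot),\Phi(x+t\,\cdot))$ subconverge to a CAT(0) metric on $\R^n$, bi-Lipschitz to the standard one, whose geodesics are the affine lines. The distance between points moving on parallel lines with equal velocities is convex and bounded, hence constant. So the limit comes from a norm, and this norm is Euclidean by the CAT(0) inequality. Let $a_x$ be the dual inner product.

The function $\tilde d_z$ is $1$-Lipschitz and has slope $1$ along the geodesics from $F(z)$. So $a(d\ell_z,d\ell_z)=1$, and these geodesics are the integral curves of $a(d\ell_z,\cdot)$. At $p$ the covectors $d\ell_z=dd_z$ fill an open subset of the unit sphere. Hence finitely many of the linear equations $a(d\ell_z,d\ell_z)=1$ determine $a$ near $p$, and $a$ is unique and Lipschitz. The metric dual to $a$ computes the speed of Lipschitz curves almost everywhere, so $\Phi$ is a local isometry for it. This proves (i) and (ii).

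Finally, $\Phi^{-1}E_z$ conjugates the flows of the Lipschitz fields $v_z$ and $a(d\ell_z,\cdot)$, and it is the identity on $\{\varphi>0\}$. Flow for time $\tau$ and back. We see that on $B(p,C\delta)$ it differs from the identity by $O(\sqrt\delta)$ in the Lipschitz seminorm. So for $z\in Z(\delta)$ and $x_0,x_1\in B(p,\delta)$, \eqref{second} gives
$$\Delta\tilde d_z(\Phi x_0,\Phi x_1)=\Delta d_z(x_0,x_1)+O(\sqrt\delta)|x_1-x_0|^2.$$
This applies in particular to $z_1,\dots,z_{n-1}$. Moreover $\partial_i\ell_z=\partial_id_z+O(\delta)$, and $\partial_nd_z=O(\delta)$ because $v_{z_1}(p),\dots,v_{z_{n-1}}(p)$ span $\ker d\varphi_p$. Subtracting the two versions of \eqref{eucl} gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Choose coordinates centered at $p$ and orthonormal there, with $x_n=\varphi$ and $g_{in}=0$ for $i<n$. Let $r$ be small. By \eqref{strict}, if $t_0$ is a small fixed multiple of $r^2$, the supports of the $w_z$ meet $\{x_n\ge-t_0\}$ only inside $B_{r/4}$. For $Z_1=Z(C_2r)$ with $C_2$ large, the cone
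$$\VV=\{\lambda v_z(x):x\in B_r,\ z\in Z_1,\ \lambda>0\}$$
is admissible. Put
$$M(t)=\sup\{|w_z(x)|:z\in Z_1,\ x\in B_r,\ x_n\ge-t\}.$$
Since $w_z=0$ for $x_n>0$, Lemma \ref{reg}(iv) gives $M(t_0)\le Cr^{9/2}$.

\smallskip
\emph{Claim.} There is $\epsilon>0$ such that the following holds for all small $r$. If $t_0/2\le t\le t_0$, $h\le r^{20/9}$ and $M(t)\le\epsilon h^2$, then $M(t-2\sigma)\le\epsilon(h/2)^2$, where $\sigma=h^{19/20}$.

\smallskip
Granting the claim, start with $t=t_0$ and $h=r^{20/9}$, and halve $h$ repeatedly. The total loss in $t$ is $O(r^{19/9})<t_0/2$, so $M(t_0/2)=0$. By Lemma \ref{reg}(ii), $a=g^{-1}$ near $p$, so $\Phi$ is a local isometry there. For $x$ close to $p$ and any $z\in Z$, the function $\varphi$ is uniformly convex along the geodesic through $z$ and $x$. This geodesic therefore enters $\{\varphi>0\}$ close to $p$, and there $\Phi=E_z$. By Lemma \ref{cont}, $E_z(x)=\Phi(x)$. Hence $p\in U_Z$.

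We now prove the claim. Constants $C$ are independent of $r,h,\epsilon$. For $r$ small we have $|\nabla^2w_z|\le\epsilon$, so interpolation gives
$$|\nabla^jw_z|\le C\epsilon h^{2-j}\qquad(j=0,1,2;\ z\in Z_1;\ x_n\ge-t).$$
Put $\mu_z(x)=1+|v_z(x)_n|/\sqrt h$. This changes by a bounded factor on each doubled cell $2B$, and $|\partial_nd_z|\le C\sqrt h\,\mu_z$.

\smallskip
\emph{Step 1: a change of gauge.}
We seek a map $\Theta(x)=x+(h^2A'(x),h^{3/2}A_n(x))$ such that \eqref{gauge} holds for
$$u(x,\lambda v_z(x))=\lambda W_z(x),\qquad W_z=\ell_z\circ\Theta-d_z.$$
This is a localized form of the projection used by Burago and Ivanov \cite{BI}.

Change variables from $\hat v$ to $(\lambda,z)$ and integrate in $\lambda$. The condition becomes $\int h^{-2}W_z(x)\,\nu(x,z)\,dz=0$. Here $\nu$ is a smooth vector valued density supported where $\mu_z\le C$, and its $x$-derivatives of order $j$ are $O(h^{-j/2})$ in $L^1(dz)$. As a function of $(x/h,A)$, with $|A|\le1$,
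\begin{equation}\label{expand}
h^{-2}W_z(x)=h^{-2}w_z(\Theta x)+\big(\partial'd_z\cdot A'+h^{-1/2}\partial_nd_z\,A_n\big)+E.
\end{equation}
The first term is $O(\epsilon)$ in $C^{1,1}$. The remainder $E$ is $O(h)$ in $C^3$ and vanishes for $A=0$. Integrating the middle term against $\nu$ gives $\int\alpha(\hat v)\,\hat v\,(g\hat v\cdot A)\,d\hat v$, which is uniformly invertible in $A$.

For $\epsilon$ small, the implicit function theorem gives a unique small solution $A$ on $\{x_n\ge-t+h\}$. It is $O(\epsilon)$ in $C^{1,1}$ as a function of $x/h$, and it vanishes where all the $w_z$ do. Thus $d\Theta=I+O(\sqrt h)$, and \eqref{expand} gives
\begin{equation}\label{W}
|\nabla^jW_z|\le C\epsilon\mu_zh^{2-j}\qquad(j=0,1,2;\ z\in Z_1).
\end{equation}

\smallskip
\emph{Step 2: the nonlinear term.}
Put $\tilde a=\Theta^*a$, $e=\tilde a-g^{-1}$ and $\theta_z=dd_z$. The equation $\tilde a(\theta_z+dW_z,\theta_z+dW_z)=1$ reads
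\begin{equation}\label{eik}
dW_z(v_z)=-\tfrac12e(\theta_z,\theta_z)+Q_z,\qquad Q_z=-e(\theta_z,dW_z)-\tfrac12\tilde a(dW_z,dW_z).
\end{equation}
Hence $Hu=k(v,v)+Q$, with $k(v,v)=-\frac12e(gv,gv)$ and $Q(x,\lambda v_z)=\lambda^2Q_z(x)$.

Let $|e|_*$ be the maximum of $|e^{ij}|$, $\sqrt h|e^{in}|$ and $h|e^{nn}|$ over $i,j<n$. For any covector $\zeta$,
$$|e(\theta_z,\zeta)|\le C|e|_*\,\mu_z|\zeta|/\sqrt h.$$
Fix a cell $B$ meeting the support of $u$. Let $Z_B=\{z\in Z_1:\mu_z(x_B)\le C_3\}$, with $C_3$ large. This set has measure comparable to $\sqrt h$. For $x\in B$, the directions of $(\theta_z',(\theta_z)_n/\sqrt h)$, $z\in Z_B$, cover a fixed open set. So $|e|_*$ is at most a constant times the average of $|e(\theta_z,\theta_z)|$ over $Z_B$.

On $Z_B$, \eqref{W} and \eqref{eik} give $|e(\theta_z,\theta_z)|\le C|dW_z|+C\sqrt h\,|e|_*$. Let $\eta(x)$ be the average of $|dW_z(x)|$ over $Z_B$. We conclude that
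\begin{equation}\label{e}
|e|_*\le C\eta,\qquad \sqrt h\,\mu_z^{-1}|Q_z|\le C\big(\mu_z\eta^2+\mu_z^{-1}|dW_z|^2\big)\quad(z\in Z_1).
\end{equation}

Let $\chi$ be a cutoff equal to $1$ on $B$ and supported in $2B$, with $|\nabla\chi|\le C/h$. Integrating by parts in $\int\chi^4|dW_z|^4$ and using \eqref{W}, we get
\begin{equation}\label{GN}
\|dW_z\|_{L^4(B)}^2\le C\epsilon\mu_z\|W_z\|_{L^2(2B)}.
\end{equation}
On the shell $1<|\hat v|<2$, the factor $\lambda$ is comparable to $\sqrt h/\mu_z$. So up to a common power of $h$, the quantities $\|u\|_B^2$ and $\|Q\|_B^2$ are comparable to
$$\int\mu_z^{-n-2}\|W_z\|^2_{L^2(B)}\,dz\quad\text{and}\quad\int\mu_z^{-n-2}\|\sqrt h\,\mu_z^{-1}Q_z\|^2_{L^2(B)}\,dz.$$
Since $\int\mu_z^{-n}dz\le C\sqrt h\le C|Z_B|$, the estimates \eqref{e} and \eqref{GN} give
$$\|Q\|_B\le C\epsilon\|u\|_{2B}.$$

\smallskip
\emph{Step 3: decay.}
Let $\chi(x_n)$ be a cutoff which rises from $0$ to $1$ on $[-t+\sigma,-t+\sigma+h]$. Then $\chi u$ satisfies \eqref{gauge}, and $H(\chi u)=\chi k(v,v)+\chi Q+(H\chi)u$. Apply Proposition \ref{carl}, using Step 2 on the cells away from the transition layer and crude bounds on the others. This gives
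$$\|\chi u\|_h\le C\epsilon\|\chi u\|_h+h^{-C}e^{(\sigma-t)/h}.$$
Fix $\epsilon$ so that the first term can be absorbed.

On $\{x_n\ge-t+2\sigma\}$, the $L^2$ norm of $W$ in $(x,z)$ is then at most $h^{-C}e^{-\sigma/h}=O(h^\infty)$. Now $W$ is Lipschitz in $(x,z)$, and $Z_1$ is a union of balls of radius greater than $h$. So on this region $W_z=O(h^\infty)$, uniformly for $z\in Z_1$. By \eqref{W} and interpolation the same holds for $dW_z$, and by \eqref{e} it holds for $e$.

For $z=z_n$, the function $W_z=\ell_z\circ\Theta-d_z$ vanishes for $x_n>0$ and satisfies
$$\tilde a(2\theta_z+dW_z,\,dW_z)=-e(\theta_z,\theta_z).$$
The vector field $\tilde a(2\theta_z+dW_z,\cdot)$ is close to $2v_{z_n}(p)$, so it is uniformly transverse to the levels of $x_n$. Integrating along it gives $W_{z_n}=O(h^\infty)$ on the same region. By Lemma \ref{reg}(iii), $d_{z_i}\circ\Theta-d_{z_i}=W_{z_i}=O(h^\infty)$ for all $i$. So $\Theta-id=O(h^\infty)$, and therefore $M(t-2\sigma)=O(h^\infty)$. This proves the claim.
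\end{proof}

\section{A barrier function}

Put $s_3=0$. For $n\ge4$ put $m=n-2$. For $s>0$, $0<|x|<1$ and $|c|\le1$ define
$$K_s(x,c)=\frac{(1-xc)^{-s}-1-sxc}{(1-x^2)^{-s/2}-1}\ \ge0.$$
Call $s$ \emph{good} if, for every probability measure $\mu$ on the closed unit ball of $\R^m$, there is a unit vector $v$ such that
$$\sup_x\int K_s(x,v\cdot\omega)\,d\mu(\omega)<1.$$
Let $s_n$ be the supremum of the good $s\le m$.

\begin{lemma}
For $n\ge4$ we have $s_n>0$ and $s_n\ge(n-5)/3$. Moreover $s_n/n\to1$.
\end{lemma}

\begin{proof}
The power series shows that $K_s(x,c)\le K_s(|x|,|c|)$, so let $x,c\ge0$. Put $b=\sqrt{1-c^2}$. By Bernoulli's inequality, the ratio of the $x$-derivatives of the numerator and denominator of $K_s$ is at most
$$(s+1)c^2\Big(\frac{\sqrt{1-x^2}}{1-xc}\Big)^s\,\frac{1-x^2}{1-xc}.$$
The two fractions are at most $1/b$ and $2/(1+b)$ respectively. By Cauchy's mean value theorem,
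$$K_s(x,c)\le N(c):=2(s+1)(1-b)b^{-s}\le(s+1)c^2b^{-s-1}.$$
The function $N$ increases with $|c|$. So $s$ is good if $\mathbb E\,N(v_1)<1$, where $v$ is a uniformly distributed unit vector in $\R^m$.

Put $I_a=\int_0^{\pi/2}\sin^a$. For $s=0$ the expectation is $2(1-I_{m-1}/I_{m-2})\le2(1-2/\pi)<1$. By continuity $s_n>0$. Next, $(a+1)I_a=\int_0^1(1-t^2)^{-1/2}\,d(t^{a+1})$ increases with $a$. So for $s<m-2$,
$$\mathbb E\,N(v_1)\le\frac{(s+1)I_{m-3-s}}{(m-1-s)I_{m-2}}\le\frac{(s+1)(m-1)}{(m-1-s)(m-2-s)}.$$
For $m>3$ and $s=m/3-1=(n-5)/3$, this is less than $1$.

Finally fix $0<\kappa<1$. We show that $s=\kappa m$ is good for large $m$, using an argument of Diaconis and Freedman \cite{DF}. The matrix $\int\omega\otimes\omega\,d\mu$ has trace at most $1$. So it is at most $m^{-1/2}$ on a subspace of dimension $m'\ge m-\sqrt m$. Projecting $\mu$ to this subspace, we may assume that $\iint(\omega\cdot\omega')^2\,d\mu\,d\mu\le m^{-1/2}$.

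Let $v$ be a uniform unit vector in the subspace, and put $y_\omega=\sqrt s\,v\cdot\omega$. As $m\to\infty$, the pairs $(y_\omega,y_{\omega'})$ are asymptotically Gaussian with covariance $\kappa\,\omega\cdot\omega'$, uniformly in $\omega,\omega'$. By Chebyshev's inequality, for each $\chi\in C_c(\R)$,
$$\int\chi(y_\omega)\,d\mu-\int\chi\,d\gamma_\mu\to0$$
in probability, uniformly in $\mu$. Here $\gamma_\mu$ is a mixture of centered Gaussians of variance at most $\kappa$.

For $y$ bounded, uniformly in $0<|\tau|<\sqrt s$,
$$K_s(\tau/\sqrt s,\,y/\sqrt s)-\frac{e^{\tau y}-1-\tau y}{e^{\tau^2/2}-1}\to0.$$
Indeed, both terms are uniformly small for large $|\tau|$. The limit functions of $y$ are nonnegative and form a totally bounded family on each bounded interval. Their $\gamma_\mu$-integrals are at most $(e^{\kappa\tau^2/2}-1)/(e^{\tau^2/2}-1)\le\kappa$.

The contribution of $\{|y_\omega|>A\}$ is bounded, for all $x$ at once, by the integral of $N$ over this set. Its expectation is at most
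$$C\int_{A<|y|<\sqrt s}y^2(1-y^2/s)^{(m'-3-s)/2}\,dy,$$
which tends to $0$ as $A\to\infty$, uniformly in large $m$. Choosing first $A$ and then $m$ large, we find with positive probability a vector $v$ for which the supremum is at most $(1+\kappa)/2$.
\end{proof}

\begin{prop}\label{barrier}
Suppose that $\Lambda\ne\emptyset$ and $\dim\Lambda<s_n$. There are $s>0$ and a positive $C^2$ function $\psi$ on $X$ such that:
\begin{itemize}
\item[(i)] $\psi(x)\to\infty$ as $x\to\infty$ within bounded distance of $\cone(\Lambda)$;
\item[(ii)] for every $p$, every $(n-2)$-dimensional subspace of $\ker d\psi_p$ contains a unit vector $v$ such that, for some $\theta<1$ and all $t\in\R$,
$$\psi(\gamma_v(t))\le\psi(p)\big(\theta+(1-\theta)\cosh^{-s}t\big).$$
\end{itemize}
\end{prop}

\begin{proof}
Choose a good $s$, and $s'$ with $\dim\Lambda<s'<s$. For each integer $j\ge0$, cover $\Lambda$ by $O(e^{s'j})$ subsets of diameter at most $e^{-j}$. For each subset, take the point at distance $j$ from $o$ on a ray towards it. The resulting points $x_i$ are coarsely dense in $\cone(\Lambda)$, and $\sum e^{-sd(o,x_i)}<\infty$. Choose positive weights $m_i\to\infty$ which keep this series convergent, and put
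$$\psi=\sum_im_i\cosh^{-s}d(\cdot,x_i).$$
Then (i) holds. By Hessian comparison, on any compact set the distance functions from far away points have uniformly bounded Hessians. So $\psi$ is $C^2$.

At $p$, put $\omega_i=-\nabla\log\cosh d(\cdot,x_i)$, so that $|\omega_i|<1$. Put $\mu_i=m_i\cosh^{-s}d(p,x_i)/\psi(p)$, so that $\sum\mu_i=1$. The CAT(-1) inequality gives
$$\cosh d(\gamma_v(t),x_i)\ge\cosh d(p,x_i)\,\big(\cosh t-\langle v,\omega_i\rangle\sinh t\big).$$
If $v\in\ker d\psi_p$, then $\sum\mu_i\langle v,\omega_i\rangle=0$. With $x=\tanh t$, this yields
$$\frac{\psi(\gamma_v(t))}{\psi(p)}\le\cosh^{-s}t+(1-\cosh^{-s}t)\sum_i\mu_iK_s(x,\langle v,\omega_i\rangle).$$
Project the $\omega_i$ to the given subspace, and use that $s$ is good.
\end{proof}

\section{Proof of main theorem}

Let $\Sigma'\subset\Sigma$ be closed, and let $F':X-\Sigma'\to Y$ be a local isometry extending $F|_\Omega$. Call a ray \emph{free} if its closure misses $\Sigma'\cup\Lambda$. By Lemma \ref{start} this is an open condition, and a free ray eventually lies in $\Omega$. So Lemma \ref{cont} gives
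\begin{equation}\label{free}
F'(x)=\Psi(v)\quad\text{whenever $v\in T_x^1X$ or $-v$ spans a free ray.}
\end{equation}

\begin{lemma}\label{extend}
Let $p\in\Sigma'$, and let $\varphi$ be a $C^2$ function near $p$ with $\varphi(p)=0$ and $\varphi\le0$ on $\Sigma'$. Suppose that every $(n-2)$-dimensional subspace of $\ker d\varphi_p$ contains a unit vector $v$ such that $\Hess\varphi(v,v)>0$ and the closure of $\gamma_v$ meets $\Sigma'\cup\Lambda$ only at $p$. Then some ball about $p$ has an isometric embedding in $Y$ which agrees with $F'$ on $\{\varphi>0\}\cup\Omega$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset T^1X$ be the set of $v$ with the following property for some $t_0>0$: the function $\varphi\circ\gamma_v$ has positive second derivative on $[-t_0,t_0]$, and the rays $\gamma_v[t_0,\infty)$ and $\gamma_v(-\infty,-t_0]$ are free. This set is open and contains the vectors in the hypothesis.

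Choose an open, relatively compact subset $\Gamma_1$ of $\Gamma\cap T^1_pX$ which meets every $(n-2)$-dimensional subspace of $\ker d\varphi_p$. For $L$ large, $Z=\{\gamma_v(-L):v\in\Gamma_1\}$ lies in $\Omega$.

If $x$ is close to $p$ and $z\in Z$, then $v_z(x)\in\Gamma$. If also $\varphi(x)>0$, then by convexity one of $\pm v_z(x)$ spans a free ray, so $E_z(x)=F'(x)$ by \eqref{free}. Thus $\{\varphi>0\}\subset U_Z$ near $p$. By Theorem \ref{local}, $p\in U_Z$, and $E_z$ is the required embedding.
\end{proof}

\begin{lemma}\label{convex}
Let $D\subset X$ be a nonempty closed convex set such that $\Lambda\subset\overline D$ and $\Sigma-D$ is bounded. Then $\Sigma\subset D$.
\end{lemma}

\begin{proof}
Let $d_D$ be the distance to $D$. It is convex, it is $C^1$ off $D$, and $(\sinh d_D)''\ge\sinh d_D$ along geodesics in the barrier sense \cite{AB}. Suppose that $M=\max_\Sigma d_D>0$. For $\epsilon$ small, $\varphi_1=d_D+\epsilon\,d(o,\cdot)^2$ attains its maximum over the compact set $\Sigma\cap\{d_D\ge M/2\}$ at a point $p$ with $d_D(p)>3M/4$.

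Let $v\in T^1_pX$ satisfy $d\varphi_1(v)\ge0$. Along the ray of $v$, the function $\varphi_1$ increases strictly. The initial derivative of $d_D$ is at least $-C\epsilon$, so $d_D$ stays above $M/2$ and tends to infinity. Hence the closed ray meets $\Sigma\cup\Lambda$ only at $p$.

Lemma \ref{extend} now applies with $\Sigma'=\Sigma$ and the smooth function
$$\varphi=(dd_D)_p\circ\exp_p^{-1}+\epsilon\big(d(o,\cdot)^2-d(o,p)^2\big)\le\varphi_1-\varphi_1(p).$$
It extends $F|_\Omega$ to a local isometry $F'$ on $\Omega\cup B$, for an open ball $B$ about $p$. For $x$ close to $p$, every geodesic through $x$ has a half which lies in $\Omega\cup B$ and ends outside $\Lambda$. By \eqref{free}, $\Psi=F'(x)$ on all of $T^1_xX$, so $x\in G$. Thus $p\in\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to extend $F|_\Omega$ to a local isometry on $X$. Such an extension is an isometric embedding, and by Lemma \ref{cont} it equals $E_z$ for any $z\in\Omega$. It is therefore onto, and has boundary map $f$.

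If $\Lambda=\emptyset$, then $\Sigma$ is bounded. Lemma \ref{convex} applies with $D$ any single point, so $\Sigma=\emptyset$ and we are done. Assume from now on that $\Lambda\ne\emptyset$, so that $n\ge4$.

We first check that $\Sigma$ lies within bounded distance of $\cone(\Lambda)$. In case (a) this is Lemma \ref{start}. In case (b), let $\Lambda_\delta$ be the closed $\delta$-neighbourhood of $\Lambda$. Then $\cone(\Lambda_\delta)$ is $1$-quasiconvex, and $\Sigma-\cone(\Lambda_\delta)$ is bounded. In pinched negative curvature, the closed convex hull of a $1$-quasiconvex set lies in its $R$-neighbourhood, with $R$ depending only on the pinching \cite[Proposition 2.5.4]{Bow}. By Lemma \ref{convex}, $\Sigma$ lies within $R$ of $\cone(\Lambda_\delta)$. Now let $\delta\to0$.

Let $\psi$ be given by Proposition \ref{barrier}, and put $\Sigma_\lambda=\Sigma\cap\{\psi\ge\lambda\}$. Let $A$ be the set of $\lambda\ge0$ for which $F|_\Omega$ extends to a local isometry on
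$$X-\Sigma_\lambda=\Omega\cup\{\psi<\lambda\}.$$
Clearly $0\in A$. The function $\psi$ is bounded on the geodesics of Proposition \ref{barrier}(ii), so by (i) they do not end in $\Lambda$. Hence every point of $\{\psi<\lambda\}$ lies on a free ray, and by \eqref{free} the extension is unique. So the extensions for different $\lambda$ are compatible, and $A$ is a closed interval. It remains to show that $A$ has no largest element.

Let $\lambda\in A$, with extension $F'$. At each point $p$ of the compact set $\Sigma\cap\{\psi=\lambda\}$, Proposition \ref{barrier}(ii) shows that Lemma \ref{extend} applies with $\varphi=\lambda-\psi$. We obtain an isometric embedding $\Phi_p$ of a ball $B(p,3r_p)$ which agrees with $F'$ outside $\Sigma_\lambda$.

Suppose that $B(p,r_p)$ meets $B(p',r_{p'})$, with $r_{p'}\le r_p$. Then $\Phi_p$ and $\Phi_{p'}$ are both defined on $B(p',r_{p'})$. They agree on its nonempty open subset where $\psi<\lambda$, so they agree on the whole ball by Lemma \ref{cont}. The maps $\Phi_p|_{B(p,r_p)}$ therefore extend $F'$ to a local isometry on an open set containing $\Omega$ and $\Sigma\cap\{\psi\le\lambda\}$. Since $\psi$ is proper on $\Sigma$, this set contains $X-\Sigma_{\lambda'}$ for some $\lambda'>\lambda$.

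Thus $A=[0,\infty)$, and $F|_\Omega$ extends to a local isometry on $X$.
\end{proof}

\end{document}
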